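\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\SBVG}{\mathrm{SBV}_{\mathcal{G}}}
\newcommand{\PC}{\mathrm{SBV}_0}
\newcommand{\LG}{L^1_{\mathcal{G}}}
\newcommand{\On}{\mathrm{O}(d)}
\newcommand{\SOn}{\mathrm{SO}(d)}
\newcommand{\Mno}{\mathrm{M}^{d\times d}}
\newcommand{\dG}{\mathrm{d}_{\mathcal{G}}}
\newcommand{\dL}{\mathrm{d}_1}
\newcommand{\SN}{\mathbb{S}^{N-1}}
\newcommand{\hN}{\mathcal{H}^{N-1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dhN}{\,\mathrm{d}\mathcal{H}^{N-1}}
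\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Approximation of prescribed grain-boundary energies]{Phase-field approximation of prescribed anisotropic grain-boundary energies with lattice symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct local phase-field functionals whose sharp-interface limit is a prescribed grain-boundary energy. The surface density may depend on the normal and on both orientations, which belong to $\On$ modulo a point group $\G$. It need not be monotone in the misorientation. A continuous density with Read--Shockley growth, or with any other superlinear growth law, enters the functional explicitly, and the limit density is its $\BV$-elliptic envelope. For bounded Borel densities with infinite slope at zero and bounded anisotropy, an approximation exists if and only if the energy is lower semicontinuous. The unknowns are one matrix field and one scalar field, as in the isotropic model of Conti, Crismale, Garroni and Malusa.
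\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study diffuse-interface approximations of the energy of a polycrystal. The body occupies a domain $\Omega\subset\R^N$, and its state is a piecewise constant field $\beta\colon\Omega\to\On$, which gives the orientation of the lattice in each grain. Two orientations describe the same crystal if they differ by left multiplication by an element of a finite point group $\G\subset\On$. The energy is
\begin{equation}\label{e:sharp}
\F^\Psi(\beta):=\int_{J_\beta}\Psi(\beta^-,\beta^+,\nu_\beta)\dhN ,
\end{equation}
where $\Psi$ is invariant under the action of $\G$ on each of the two orientations. The natural conditions for the existence of minimizers are $\BV$-ellipticity \cite{AB} and an infinite slope at zero misorientation, the model case being the law $\theta|\log\theta|$ of Read and Shockley \cite{RS}. These conditions allow for two important features of real materials: dependence on the inclination of the interface, and cusps at special misorientations.

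Building on \cite{AT,CFI16,CFZ}, Conti, Crismale, Garroni and Malusa \cite[Theorem~1.1]{CCGM} obtained a $\G$-invariant phase-field approximation for a family of energies of this form. Their density $g_\lambda$ is the output of a one-dimensional cell problem. It has the Read--Shockley scaling and does not depend on the normal. Anisotropic models with superlinear power growth, without a point group, are studied in \cite{CFI25}; there too the density comes from a cell problem. The problem of \emph{prescribing} the density has been addressed for cohesive fracture, where the slope at zero is finite. Alessi, Colasanto and Focardi \cite{ACF} reconstruct a class of concave scalar laws, and Colasanto \cite{Col} obtains their products with a norm of the normal. Multi-phase models such as \cite{Bal,BM} concern a finite set of phases fixed in advance. In the materials science literature, Staublin, Mishin, Voorhees and Warren \cite{SMVW} show that orientation-field models such as \cite{KWC} cannot produce an energy that decreases with the misorientation. Following Han and van de Walle \cite{HW}, they turn to a nonlocal model, which samples the orientation on the two sides of the interface.

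Here we show that local functionals suffice. We keep the unknowns, the function spaces, the convergence, the Modica--Mortola term and the penalization of \cite{CCGM}, and change only the part of the integrand that contains $\nabla\beta$. Under mild bounds on $\Psi$, we obtain in this way every lower semicontinuous energy \eqref{e:sharp}. No other energy satisfying these bounds can be obtained, because $\Gamma$-limits are lower semicontinuous.

\subsection{Formulation of the main results}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, with $N\ge1$, and let $\G\subset\On$ be a finite group, with $d\ge2$. For $\beta,\beta'\in\Mno$ we write $[\beta]:=\G\beta$ and $\dG([\beta],[\beta']):=\min_{G\in\G}|\beta-G\beta'|$. We set $X:=\On/\G$. As in \cite{CCGM}, we use the spaces
\begin{align*}
\PC(\Omega;\On)&:=\{\beta\in\SBV(\Omega;\On):\nabla\beta=0\},\\
\SBVG(\Omega;\Mno)&:=\{\beta\in\SBV(\Omega;\Mno):\nabla\beta\in L^2,\ \hN(J_\beta)<\infty,\\
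&\hspace{4.5cm}[\beta^+]=[\beta^-]\ \ \hN\text{-a.e.\ on }J_\beta\},
\end{align*}
and we say that $\beta_\eps\to\beta$ in $\LG$ if $\int_\Omega\dG([\beta_\eps],[\beta])\di x\to0$.

A \emph{density} is a Borel function $\Psi\colon X\times X\times\R^N\to[0,\infty)$, positively one-homogeneous in the last variable, such that
\[
\Psi(a,b,p)=\Psi(b,a,-p),\qquad \Psi(a,a,p)=0,\qquad \Psi(a,b,p)\le\tfrac12|p| .
\]
The constant $\frac12$ only fixes the unit of energy. For $A,B\in\On$ we write $\Psi(A,B,p)$ for $\Psi([A],[B],p)$. A \emph{gauge} is a concave nondecreasing function $g\colon(0,\infty)\to(0,\infty)$ with $g(t)/t\to\infty$ as $t\to0$; we put $g(0):=0$. Read--Shockley growth corresponds to $g(t)=c\,t\log(e+1/t)$. We consider the following conditions, for all $a,b\in X$ and $\nu,\nu'\in\SN$:
\begin{itemize}
\item[(H1)] $\Psi(a,b,\nu)\ge g(\dG(a,b))$ for some gauge $g$;
\item[(H2)] $\Psi$ is continuous, and $\Psi(a,b,\nu)\le Cg(\dG(a,b))$ for the same gauge;
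\item[(H2$'$)] $\Psi(a,b,\nu)\le C\Psi(a,b,\nu')$.
\end{itemize}
Conditions (H1) and (H2) together imply (H2$'$).

Let $u_{a,b,\nu}$ equal $a$ on $\{x\cdot\nu<0\}$ and $b$ on $\{x\cdot\nu>0\}$. The $\BV$-elliptic envelope of $\Psi$ is
\begin{equation}\label{e:env}
\Psi^*(a,b,\nu):=\inf_{Q,w}\int_{J_w\cap Q}\Psi(w^-,w^+,\nu_w)\dhN .
\end{equation}
Here $Q$ is a unit cube centered at $0$ with a face orthogonal to $\nu$, and $w\colon Q\to X$ takes finitely many values, on sets of finite perimeter, and equals $u_{a,b,\nu}$ near $\partial Q$. By definition, $\Psi$ is $\BV$-elliptic if $\Psi^*=\Psi$.

In Proposition~\ref{p:maps} we construct two smooth $\On$-valued maps $\pi_0,\pi_1$, defined on open subsets of $\Mno$, and two smooth functions $\tau,\chi\colon\Mno\to[0,1]$. They depend only on $d$ and $\G$. The maps extract two orientations from one matrix, $\tau$ selects between them, and $\chi$ is a cutoff. For $\xi\in(\Mno)^N$ and a density $\psi$ we set
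\begin{align}
\cB(\beta,\xi)&:=|D\chi(\beta)\xi|^2+\chi^2(\beta)\Big((1-\tau(\beta))^2|D\pi_0(\beta)\xi|^2+\tau^2(\beta)|D\pi_1(\beta)\xi|^2\Big),\label{e:B}\\
\cS_\psi(\beta,v,\xi)&:=\frac{v(2-v)\,\chi(\beta)}{2\dist(\beta,\On)}\;\psi\big(\pi_0(\beta),\pi_1(\beta),D\tau(\beta)\xi\big).\label{e:S}
\end{align}
There is no singularity in \eqref{e:S}, since $\tau$ vanishes near $\On$. The phase-field energy is
\begin{equation}\label{e:F}
\begin{split}
\F_\eps^\psi(\beta,v):={}&\int_\Omega\Big(f_\eps^2(v)\,\cB(\beta,\nabla\beta)+\delta_\eps\,\cS_\psi^2(\beta,v,\nabla\beta)+\eta_\eps|\nabla\beta|^2\Big)\di x\\
&+\PF_\eps(v)+\frac1{\delta_\eps}\int_\Omega\dist^2(\beta,\On)\di x
\end{split}
\end{equation}
on $\SBVG(\Omega;\Mno)\times H^1(\Omega;[0,1])$, and $+\infty$ elsewhere in $L^1$, where
\[
\PF_\eps(v):=\int_\Omega\Big(\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)\di x .
\]
We allow any $\delta_\eps\to0^+$ and any $\eta_\eps\ge0$ with $\eta_\eps/(\eps\wedge\delta_\eps)\to0$, which is the range of \cite{CCGM}. The coefficients $f_\eps\in C([0,1])$ satisfy
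\begin{equation}\label{e:f}
f_\eps(0)=0,\qquad f_\eps(s)\ge M_\eps\, s\Big(1\wedge\frac{\sqrt\eps}{1-s}\Big),\qquad 1<M_\eps\to\infty .
\end{equation}
One example is $f_\eps(s)=M_\eps s$. Another is the logarithmic coefficient of \cite{CCGM}, namely $M_\eps\wedge\sqrt\eps\,\ell\,|\log(1-s)|/(1-s)$, with $\ell=M_\eps$.

\begin{theorem}\label{t:main}
Let $\Psi$ be a density satisfying \textup{(H1)} and \textup{(H2)}. Set $\F_\eps:=\F_\eps^\Psi$ and $\F:=\F^{\Psi^*}$. Then:
\begin{itemize}
\item[(C)] If $\limsup_{\eps\to0}\F_\eps(\beta_\eps,v_\eps)<\infty$, there is $\beta\in\PC(\Omega;\On)$ such that, along a subsequence,
\begin{equation}\label{e:conv}
\beta_\eps\to\beta\text{ in }\LG,\qquad v_\eps\to1\text{ in }L^1(\Omega).
\end{equation}
\item[(LB)] If $\beta\in\PC(\Omega;\On)$ and \eqref{e:conv} holds, then $\F(\beta)\le\liminf_{\eps\to0}\F_\eps(\beta_\eps,v_\eps)$.
\item[(UB)] Every $\beta\in\PC(\Omega;\On)$ admits a family $(\beta_\eps,v_\eps)$ that satisfies \eqref{e:conv} and $\limsup_{\eps\to0}\F_\eps(\beta_\eps,v_\eps)\le\F(\beta)$.
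\end{itemize}
In particular, the limit is $\F^\Psi$ exactly when $\Psi$ is $\BV$-elliptic.
\end{theorem}

If the density in \eqref{e:S} may depend on $\eps$, neither continuity nor a matching upper bound is needed. The next result covers, for instance, densities that do not tend to zero with the misorientation and drop discontinuously at special misorientations.

\begin{theorem}\label{t:char}
Let $\Psi$ be a density satisfying \textup{(H1)} and \textup{(H2$'$)}. The following are equivalent:
\begin{itemize}
\item[(a)] $\F^\Psi$ is lower semicontinuous on $\PC(\Omega;\On)$ for the $\LG$ convergence;
\item[(b)] there are continuous densities $\psi_\eps$, convex in the last variable, such that \textup{(C)}, \textup{(LB)} and \textup{(UB)} hold for $\F_\eps:=\F_\eps^{\psi_\eps}$ and $\F:=\F^\Psi$.
\end{itemize}
If they hold and $\Psi(a,b,-\nu)=\Psi(a,b,\nu)$, then $\cS_{\psi_\eps}^2$ can be replaced by a nonnegative $\G$-invariant quadratic form in $\nabla\beta$, with coefficients continuous in $(\beta,v)$.

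Without \textup{(H2$'$)}, condition \textup{(a)} still implies \textup{(b)}, with \textup{(UB)} restricted to fields with $\hN(J_\beta)<\infty$.
\end{theorem}

\subsection{Examples and application to image segmentation}

Let $\rho$ be a distance on $X$ and $\varphi$ a norm on $\R^N$. The product $\rho(a,b)\varphi(\nu)$ is $\BV$-elliptic, as one sees by applying the divergence theorem to $\rho(a,w)\,\xi$, with $\xi$ a subgradient of $\varphi$ at $\nu$. Sums and maxima of such products are then $\BV$-elliptic as well. The functions $g_\lambda$ of \cite{CCGM} are continuous distances with Read--Shockley growth, bounded by one. Hence Theorem~\ref{t:main} applies to $g_\lambda/2$, and recovers all the limit energies of that paper.

For an example with a cusp, let $d=2$ and let $\G$ be the symmetry group of the square. Then $X$ is the circle $\R/\frac\pi2\Z$; denote by $\|\theta\|$ the distance from $0$. Given a Read--Shockley gauge $g$, an angle $\theta_0$ and $0<c<g(\|\theta_0\|)$, the formula
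\[
\rho(a,b):=\min_{k\in\Z}\big(c|k|+g(\|b-a-k\theta_0\|)\big)
\]
defines a distance. As a function of $\theta=b-a$, it equals $g(\|\theta\|)$ near $0$ and $c+g(\|\theta-\theta_0\|)$ near $\theta_0$. After normalization it is covered by Theorem~\ref{t:main}.

The construction in Theorem~\ref{t:main} preserves frame indifference. If $N=d$ and $\Psi(AU,BU,U^T\nu)=\Psi(A,B,\nu)$ for $U\in\SOn$, then by Proposition~\ref{p:maps}(i) the integrand of $\F_\eps^\Psi$ is invariant under $(\beta(x),v(x))\mapsto(\beta(Ux)U,v(Ux))$. There is no conflict with \cite{SMVW}, where the only unknowns are an angle and a scalar phase field.

The fidelity term of \cite[Section~1.2]{CCGM} is nonnegative and continuous along sequences that converge in $\LG$ to an $\On$-valued field. It can therefore be added to our functionals. Almost minimizers then converge, along subsequences, to optimal segmentations for the energy $\F$.

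\subsection{Main difficulties and novelties}

A local integrand evaluated inside a transition layer does not see the two adjacent grains. We store both orientations in the matrix $\beta$, using its stretch. The orientation $\pi_0(\beta)$ is active where $\tau=0$, and $\pi_1(\beta)$ where $\tau=1$. By \eqref{e:B}, the active orientation is rigid, whereas the other can be changed freely. To pass from $A$ to $B$, one sets the inactive orientation to $B$ and then switches $\tau$, at cost $\Psi(A,B,\nu)$. Two fields and a selector also appear in the segmentation model of Vese and Chan \cite{VC}. The difficulty here is to fit all three into one matrix, equivariantly, and in a way that connects the two components of $\On$.

For a general $\BV$-elliptic density the lower bound cannot be reduced to one dimension. Instead, we turn each pair $(\beta,v)$ into a finite partition, by thresholding at random levels and rounding the active orientation on a randomly shifted grid. Such roundings go back to Ambrosio \cite{Amb}, and are used in \cite{CFI25} for power-law gauges. From the latter paper we take the splitting into small, intermediate and large jumps. An average over many scales makes the rounding error negligible for every gauge. The treatment of junctions in the upper bound follows \cite{CCGM}, and the sampling argument in Proposition~\ref{p:sampling} adapts \cite[Lemma~4.1]{BCGo}.

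We point out three limitations. The functionals of \cite{CCGM} are not of the form \eqref{e:F}: we recover their limits, but do not reprove their convergence. The densities $\psi_\eps$ of Theorem~\ref{t:char} are selected by a separability argument and are not explicit. Finally, we do not know whether (H2$'$) is needed for fields whose jump set has infinite measure.

Section~\ref{s:setting} collects facts on partitions and constructs the maps in \eqref{e:B}. Section~\ref{s:comp} contains the main estimate and the compactness result. In Section~\ref{s:density} we identify the relaxation of the energy of finite partitions. In Section~\ref{s:gamma} we prove that this relaxation is the $\Gamma$-limit.

\section{Formulation with partitions and pairs of orientations}\label{s:setting}

\subsection{Notation}

We refer to \cite{AFP} for the theory of $\BV$ functions. The normal $\nu_u$ points to the side of the trace $u^+$. We write $\partial^*A$ for the reduced boundary of $A$ in $\Omega$, and $(A)_r$ for the $r$-neighborhood of $A$. Sobolev functions are identified with their precise representatives, which are approximately continuous $\hN$-a.e. We use the coarea formula \cite[Theorem~3.40]{AFP} in the form
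\begin{equation}\label{e:coarea}
\int_\R\int_{\partial^*\{h>l\}}\phi(x,\nu)\dhN\di l=\int_\Omega\phi(x,\nabla h)\di x .
\end{equation}
Here $h\in W^{1,1}(\Omega)$, $\nu$ is the inner normal, and $\phi\ge0$ is Borel and positively one-homogeneous in its second variable.

Since $\G$ acts freely on $\On$, the quotient $X$ is a compact smooth manifold. We fix a smooth embedding $X\subset\R^m$. On $X$, the Euclidean distance and $\dG$ are comparable.

\subsection{Functional setting I: partitions}

Let $\PC(\Omega;X)$ be the set of $X$-valued $u\in\SBV(\Omega;\R^m)$ with $\nabla u=0$. Let $\cP$ be the subset of functions with finitely many values. For a density $\psi$ we set
\[
E^\psi(u):=\int_{J_u\cap\Omega}\psi(u^-,u^+,\nu_u)\dhN,
\]
so that $\F^\psi(\beta)=E^\psi([\beta])$. From now on a density $\Psi$ satisfying (H1) is fixed, and $E:=E^\Psi$. For $u,w\in L^1(\Omega;\Mno/\G)$ and $L>0$ we define $\dL(u,w):=\int_\Omega\dG(u,w)\di x$ and
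\begin{equation}\label{e:EL}
E_L(u):=\inf_{w\in\cP}\big(E(w)+L\,\dL(u,w)\big),\qquad \ol E(u):=\sup_{L>0}E_L(u).
\end{equation}
Then $E_L$ is $L$-Lipschitz, and $\ol E$ is the largest lower semicontinuous functional that does not exceed $E$ on $\cP$.

We shall use four known facts.

\begin{itemize}
\item[(P1)] Every $u\in\PC(\Omega;X)$ equals $[\beta]$ for some $\beta\in\PC(\Omega;\On)$; see \cite[Theorem~2.12 and Remark~2.13]{CCGM}.

\item[(P2)] A sequence in $\PC(\Omega;X)$ on which $E$ is bounded has a subsequence converging in $L^1$ to an element of $\PC(\Omega;X)$. Indeed, by (H1) the sequence is bounded in $\BV$, and the closure theorem \cite[Theorem~4.7]{AFP} applies to each component.

\item[(P3)] There is a bilipschitz map of a neighborhood of $\partial\Omega$ onto itself that fixes $\partial\Omega$ pointwise and exchanges its two sides; see \cite[Theorem~3.1]{CFIjfa}. Composing with it, one extends any $u\in\PC(\Omega;X)$ to a neighborhood of $\ol\Omega$, with $\hN(J_u\cap\partial\Omega)=0$.

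\item[(P4)] Fix an open cube containing $\ol\Omega$. Call a function \emph{polyhedral} if it is constant on each simplex of a finite triangulation of this cube. For every $w\in\cP$ there are polyhedral $w_j$, with values in the range of $w$, such that $w_j\to w$ in $L^1(\Omega)$ and
\[
\limsup_{j\to\infty}\int_{J_{w_j}\cap\ol\Omega}\psi(w_j^-,w_j^+,\nu_{w_j})\dhN\le E^\psi(w)
\]
for every density $\psi$ that is upper semicontinuous in the normal.
\end{itemize}
Property (P4) follows from the theorem of Braides, Conti and Garroni \cite{BCGa}: after composition with a diffeomorphism arbitrarily $C^1$-close to the identity, a finite partition is arbitrarily close in the $\BV$ norm to a polyhedral one. We apply it to an extension of $w$ to the cube that does not jump on $\partial\Omega$. This gives the inequality when $\psi$ is continuous in the normal. The general case follows by approximating $\psi$ from above.

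We next define the rounding at scale $\sigma\in(0,1)$. For $k\in\Z^m$ choose $a_k\in X$ with $|a_k-\sigma k|_\infty\le\sigma$ if there is such a point, and set $a_k:=[\Id]$ otherwise. For $z\in(0,1)^m$ and $a\in\R^m$ let
\[
\Pi_z(a):=a_{\lfloor a/\sigma+z\rfloor},
\]
where the integer part is taken componentwise. These maps take values in a fixed finite set. For $a,b\in X$ they satisfy
\begin{equation}\label{e:round}
\dG(\Pi_za,a)\le C\sigma,\qquad |\{z:\Pi_za\ne\Pi_zb\}|\le \frac C\sigma\,\dG(a,b).
\end{equation}
For a density $\psi$ we put
\begin{equation}\label{e:psisigma}
\psi_\sigma(a,b,p):=\int_{(0,1)^m}\psi(\Pi_za,\Pi_zb,p)\di z .
\end{equation}
This is again a density, and by \eqref{e:round} it is Lipschitz in $(a,b)$.

\begin{remark}\label{r:fix}
Let $Z\subset X$ be finite, with $|a-b|_\infty>2\sigma$ for distinct $a,b\in Z$. We may choose $a_k=a$ whenever $a\in Z$ and $|a-\sigma k|_\infty\le\sigma$. Then every $\Pi_z$ is the identity on $Z$, and $\psi_\sigma=\psi$ on $Z\times Z\times\R^N$.
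\end{remark}

\subsection{Functional setting II: two orientations in one matrix}

In the next statement, the auxiliary function $\zeta$ is needed only for the quadratic integrands of Theorem~\ref{t:char}.

\begin{proposition}\label{p:maps}
There are open sets $O_0,O_1\subset\Mno$ and smooth maps $\pi_i\colon O_i\to\On$, $\zeta\colon O_1\to[0,1]$ and $\tau,\chi\colon\Mno\to[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] For $G\in\G$ and $U\in\SOn$, the sets $O_i$ and the functions $\zeta,\tau,\chi$ are invariant under $\beta\mapsto G\beta U$, and $\pi_i(G\beta U)=G\pi_i(\beta)U$.
\item[(ii)] The functions $\chi$ and $1-\tau$ have compact support. The weights $\alpha_0:=\chi(1-\tau)$ and $\alpha_1:=\chi\tau$ satisfy $\supp\alpha_i\subset O_i$.
\item[(iii)] In a neighborhood of $\On$ one has $\chi=1$ and $\tau=0$, and $\pi_0$ is the nearest-point projection onto $\On$.
\item[(iv)] For $a,b\in X$ and $\zeta_0\in[0,1]$ there is a Lipschitz curve $\gamma\colon[0,1]\to\{\chi=1\}$ with $[\gamma(0)]=a$ and $[\gamma(1)]=b$ such that, for every $\nu\in\SN$ and every density $\psi$,
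\[
\cB(\gamma,\gamma'\otimes\nu)=0\ \text{ a.e.},\qquad
\int_0^1\psi\big(\pi_0(\gamma),\pi_1(\gamma),(\tau\circ\gamma)'\nu\big)\di t=\psi(a,b,\nu).
\]
Wherever $(\tau\circ\gamma)'\ne0$, either $\pi_0(\gamma)=\pi_1(\gamma)$, or else $\{[\pi_0(\gamma)],[\pi_1(\gamma)]\}=\{a,b\}$ and $\zeta(\gamma)=\zeta_0$.
\end{itemize}
\end{proposition}

Each term of \eqref{e:B} and \eqref{e:S} is extended by zero where it is undefined. Since $D\tau=0$ where $\tau\in\{0,1\}$, the support of $\chi D\tau$ is a compact subset of $(O_0\cap O_1)\setminus\On$. Thus $\cB$ is smooth, $\cS_\psi\le C|\xi|$, and $\cS_\psi$ is continuous if $\psi$ is.

\begin{proof}
Let $O_0$ be the set of invertible matrices, and $\pi_0(\beta):=(\beta\beta^T)^{-1/2}\beta$. Let $\tau$ be a smooth nondecreasing function of $|\beta|$, equal to $0$ for $|\beta|\le2\sqrt d$ and to $1$ for $|\beta|\ge3\sqrt d$.

\emph{Step 1. A signed polar decomposition.}
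Denote by $\lambda_1\le\dots\le\lambda_d$ the eigenvalues of a symmetric matrix $P$, and set
\[
\cC_{-1}:=\{P:2\lambda_1>\lambda_d\},\qquad
\cC_1:=\begin{cases}\{P:2\lambda_1+\lambda_2>0\}&\text{if }\G\subset\SOn,\\ \cC_{-1}&\text{otherwise.}\end{cases}
\]
These are open convex cones, because $\lambda_1$, $\lambda_1+\lambda_2$ and $-\lambda_d$ are concave. Moreover $\Id\in\cC_{-1}\subset\cC_1$. The elements of $\cC_{-1}$ are positive definite. Those of $\cC_1$ satisfy $\lambda_2>0$ and $\lambda_i+\lambda_j>0$ for $i\ne j$.

We claim that $(P,R)\mapsto PR$ is a diffeomorphism from $\{(P,R):R\in\On,\ P\in\cC_{\det R}\}$ onto an open set, which we call $O_1$.

Suppose that $(\dot P+PW)R=0$, with $\dot P$ symmetric and $W$ skew-symmetric. Then $PW+WP=0$. In an eigenbasis of $P$ this reads $(\lambda_i+\lambda_j)W_{ij}=0$, so $W=0$ and $\dot P=0$. The map is therefore a local diffeomorphism.

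To prove injectivity, let $PR=P'R'$, so that $P^2=P'^2$. If $\det P<0$, then $|\lambda_1|<\lambda_2/2$, and neither $P$ nor $P'$ belongs to $\cC_{-1}$. Hence $\det R=\det R'=1$ and $\det P'<0$. Both $P$ and $P'$ are then obtained from $(P^2)^{1/2}$ by changing the sign of its smallest eigenvalue, which is simple. The case $\det P'<0$ is symmetric, and in the remaining case both matrices are positive semidefinite. In all cases $P=P'$. If $P$ is invertible, then $R=R'$. If it is not, $R^T$ and $R'^T$ belong to $\SOn$ and agree on the range of $P$, which is a hyperplane. Again $R=R'$.

\emph{Step 2. The second orientation.}
The sphere $\Sigma$ of symmetric matrices with $|P|=\sqrt d$ has dimension
\begin{equation}\label{e:dim}
\tfrac12d(d+1)-1\ge\dim\SOn+1 .
\end{equation}
The group $\G$ acts on $\Sigma$ by conjugation. If $G\ne\pm\Id$, the symmetric matrices fixed by $G$ form a proper subspace. Hence the points fixed by no such $G$ are dense in $\Sigma$. Choose one of them, $P_1$, in $\cC_{-1}\setminus\{\Id\}$. If $\G\subset\SOn$, choose another one, $P_2$, in $\cC_1\cap\{\det<0\}$.

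Let $\cN_j\subset\Sigma$ be a small coordinate ball around $P_j$, contained in the open set in which $P_j$ was chosen, and disjoint from $G\cN_jG^T$ for all $G\in\G\setminus\{\pm\Id\}$. For invertible $P$, the matrix $\sgn P:=P(P^2)^{-1/2}$ is symmetric and orthogonal. After shrinking $\cN_j$, we can write
\[
(\sgn P_j)(\sgn P)=e^{Y(P)}\qquad\text{for }P\in\cN_j,
\]
with $Y$ smooth and skew-symmetric.

Fix a closed coordinate ball $K_j\subset\cN_j$, and $\varphi\in C_c^\infty(\cN_j;[0,1])$ equal to $1$ on $K_j$. The exponential maps a large ball of skew-symmetric matrices onto $\SOn$. By \eqref{e:dim}, there are thus a smooth skew-symmetric $W$ and a smooth $[0,1]$-valued $\zeta_j$ on $\cN_j$ such that $(e^W,\zeta_j)$ maps $K_j$ onto $\SOn\times[0,1]$. On $\cN_j$ we set
\[
T:=e^{\varphi W}e^{\varphi Y},\qquad \widetilde\zeta:=\varphi\zeta_j .
\]
We extend these maps by $T(GPG^T):=GT(P)G^T$ and $\widetilde\zeta(GPG^T):=\widetilde\zeta(P)$ for $G\in\G$. On the rest of $\Sigma$ we put $T:=\Id$ and $\widetilde\zeta:=0$, and we then extend both maps zero-homogeneously. They are well defined and smooth away from $0$. Moreover, $T$ takes values in $\SOn$ and $T(\Id)=\Id$. On $K_j$ we have $T(P)\sgn P=e^{W(P)}\sgn P_j$. Consequently
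\begin{equation}\label{e:onto}
\big\{\big(T(P)\sgn P,\widetilde\zeta(P)\big):P\in K_j\big\}=
\begin{cases}\SOn\times[0,1]&\text{if }j=1,\\ (\On\setminus\SOn)\times[0,1]&\text{if }j=2.\end{cases}
\end{equation}
Using Step 1, we define on $O_1$
\[
\pi_1(PR):=T(P)R,\qquad \zeta(PR):=\widetilde\zeta(P).
\]
The decomposition of $GPRU$ is $(GPG^T)(GRU)$, because either $\det G=1$ or $\cC_1=\cC_{-1}$. This gives (i) for $O_1$, $\pi_1$ and $\zeta$.

\emph{Step 3. The curves.}
Choose $A\in a$ and $B\in b$, with equal determinants if possible. If this is not possible, then $\G\subset\SOn$, and we may assume that $\det A=-1$ and $\det B=1$. Indeed, the reverse of a curve for $(b,a)$ is a curve for $(a,b)$, since $\psi(b,a,-\nu)=\psi(a,b,\nu)$.

By \eqref{e:onto} there is $P$ such that
\[
T(P)\sgn P=BA^T,\qquad\widetilde\zeta(P)=\zeta_0,
\]
with $P\in K_1$ if the determinants agree and $P\in K_2$ otherwise. In both cases $P\in\cC_{\det B}$. The matrix $V:=P\sgn P$ is positive definite, $|V|=\sqrt d$, and $VA=P\,T(P)^TB$. Therefore
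\[
VA\in O_0\cap O_1,\qquad \pi_0(VA)=A,\qquad\pi_1(VA)=B,\qquad\zeta(VA)=\zeta_0 .
\]
For $t\in[0,1]$, let $P(t)\in\Sigma\cap\cC_{\det B}$ be the radial projection of $(1-t)P+t\,\Id$. The curve $\gamma$ is the concatenation of four arcs, each parametrized by $t\in[0,1]$:
\[
\begin{array}{lll}
\gamma_1(t):=((1-t)\Id+tV)A, & \tau=0, & \pi_0=A;\\[1mm]
\gamma_2(t):=(1+3t)VA, & \tau\text{ increases from $0$ to $1$}, & \pi_0=A,\ \pi_1=B;\\[1mm]
\gamma_3(t):=4P(t)\,T(P(t))^TB, & \tau=1, & \pi_1=B;\\[1mm]
\gamma_4(t):=(4-3t)B, & \tau\text{ decreases from $1$ to $0$}, & \pi_0=\pi_1=B.
\end{array}
\]
On each arc, $\pi_0$ is constant unless $\tau\equiv1$, and $\pi_1$ is constant unless $\tau\equiv0$. Only $\gamma_2$ contributes to the integral in (iv), and it contributes $\psi(a,b,\nu)$. Thus (iv) holds as soon as $\chi=1$ near $\gamma$.

\emph{Step 4. The cutoff.}
All the arcs lie in the invariant open set
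\[
O:=\big(O_0\cup\{|\beta|>3\sqrt d\}\big)\cap\big(O_1\cup\{|\beta|<2\sqrt d\}\big).
\]
They depend continuously on $(P,A)$, which ranges in the compact sets $K_1\times\On$ and $K_2\times(\On\setminus\SOn)$. Hence they lie in a compact invariant subset of $O$ that contains $\On$. We take a function in $C_c^\infty(O;[0,1])$ equal to $1$ near this set, and define $\chi$ as its average over $\G\times\SOn$. Then (i), (iii) and (iv) hold. Finally, $\supp\alpha_0\subset O\cap\{|\beta|\le3\sqrt d\}\subset O_0$ and $\supp\alpha_1\subset O\cap\{|\beta|\ge2\sqrt d\}\subset O_1$, which gives (ii).
\end{proof}

\section{Compactness}\label{s:comp}

For a density $\psi$ we set
\[
I(\psi;\beta,v):=\int_\Omega v(2-v)\,\chi(\beta)\,\psi\big(\pi_0(\beta),\pi_1(\beta),D\tau(\beta)\nabla\beta\big)\di x .
\]
This expression is linear and monotone in $\psi$. Its integrand equals $2\cS_\psi\dist(\beta,\On)$, so Young's inequality gives
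\begin{equation}\label{e:young}
\PF_\eps(v)+I(\psi;\beta,v)\le\F_\eps^\psi(\beta,v).
\end{equation}
Compactness and the lower bound both rest on the following comparison with finite partitions.

\begin{proposition}\label{p:key}
Assume that $\F_\eps^\psi(\beta,v)\le K$ for some density $\psi$. Then, for every $\sigma\in(0,1)$ and $L>0$,
\begin{equation}\label{e:key}
E_L([\beta])\le\PF_\eps(v)+I(\Psi_\sigma;\beta,v)+\frac{C}{\sigma M_\eps}+CL\big(\sigma+\sqrt{\delta_\eps}+\eps\big),
\end{equation}
where $C$ depends only on $K$, $\Omega$, $d$ and $\G$.
\end{proposition}

\begin{proof}
\emph{Step 1. A random partition.}
By Proposition~\ref{p:maps}(i)--(ii), there are $\G$-invariant maps $\Phi_i\in C_c^\infty(\Mno;\R^m)$ that equal $[\pi_i]$ near $\supp\alpha_i$. Set
\[
c:=\chi\circ\beta,\qquad t:=\tau\circ\beta,\qquad u_i:=\Phi_i\circ\beta .
\]
By the chain rule these bounded functions belong to $\SBV$. By invariance they do not jump, so they belong to $W^{1,1}$. From \eqref{e:B} we get
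\begin{equation}\label{e:grad}
|\nabla c|+c(1-t)|\nabla u_0|+c\,t\,|\nabla u_1|\le C\,\cB^{1/2}(\beta,\nabla\beta).
\end{equation}

Let $s,r,\theta\in(0,1)$ and $z\in(0,1)^m$ be independent random parameters. The parameter $s$ has probability density $2(1-s)$, and the others are uniform. Thus the event $s\le v(x)$ has probability $v(x)(2-v(x))$. Define
\[
A_v:=\{v>s\},\qquad A_c:=\{c>r\},\qquad A_t:=\{t>\theta\},
\]
and
\[
w:=\begin{cases}
\Pi_zu_1&\text{in }A_v\cap A_c\cap A_t,\\
\Pi_zu_0&\text{in }(A_v\cap A_c)\setminus A_t,\\
[\Id]&\text{elsewhere.}
\end{cases}
\]
For almost every choice of the parameters, $A_v$, $A_c$, $A_t$ and the sets $\{u_i^j\ge\sigma(k-z_j)\}$, with $k\in\Z$ and $1\le j\le m$, have finite perimeter. Only finitely many of them are nontrivial, so $w\in\cP$. Up to a null set, the jump set of $\Pi_zu_i$ is contained in
\[
\Sigma_i:=\bigcup_{j,k}\partial^*\{u_i^j\ge\sigma(k-z_j)\}.
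\]

\emph{Step 2. The jumps of $w$.}
Let $H:=\{v\ge s,\ c\ge r\}$, and let $\nu$ be the inner normal to $A_t$. We claim that, for almost every choice of the parameters,
\begin{equation}\label{e:five}
\begin{split}
E(w)\le{}&\tfrac12\hN(\partial^*A_v)+\int_{\partial^*A_t\cap H}\Psi(\Pi_zu_0,\Pi_zu_1,\nu)\dhN\\
&+\tfrac12\hN(\partial^*A_c\cap\{v\ge s\})\\
&+\tfrac12\hN(\Sigma_0\cap H\cap\{t\le\theta\})+\tfrac12\hN(\Sigma_1\cap H\cap\{t\ge\theta\}).
\end{split}
\end{equation}
At $\hN$-a.e.\ $x\in J_w$ the functions $v,c,t,u_0,u_1$ are approximately continuous, and each of $A_v,A_c,A_t$ has density $0$ or $1$ unless $x$ lies on its reduced boundary. Since $\Psi\le\frac12$ on unit normals, the first term accounts for $x\in\partial^*A_v$.

If $x\notin\partial^*A_v$, then $A_v$ has density $1$ at $x$, because $w$ is constant outside $A_v$. Hence $v(x)\ge s$, and the third term accounts for $x\in\partial^*A_c$. If $x\notin\partial^*A_c$ either, then in the same way $A_c$ has density $1$, and $x\in H$. Two cases remain.

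Suppose first that $x\in\partial^*A_t$. For fixed $\theta$ and almost every $z$, Fubini's theorem shows that no component of $u_i(x)/\sigma+z$ is an integer, for $\hN$-a.e.\ such $x$. Then $\Pi_z$ is constant near $u_i(x)$. The traces of $w$ with respect to $\nu$ are therefore $w^-=\Pi_zu_0(x)$ and $w^+=\Pi_zu_1(x)$, which gives the second term.

Otherwise $A_t$ has density $i\in\{0,1\}$ at $x$. Then $w=\Pi_zu_i$ on a set of density $1$, so $x\in\Sigma_i$. Moreover $t(x)\le\theta$ if $i=0$, and $t(x)\ge\theta$ if $i=1$. This gives the last two terms and proves \eqref{e:five}.

\emph{Step 3. Averaging.}
We take expectations in \eqref{e:five}, using Fubini's theorem and \eqref{e:coarea}. The first term gives
\[
\int_\Omega(1-v)|\nabla v|\di x\le\PF_\eps(v).
\]
The second gives
\[
\int_\Omega v(2-v)\,c\int_{(0,1)^m}\Psi(\Pi_zu_0,\Pi_zu_1,\nabla t)\di z\di x=I(\Psi_\sigma;\beta,v),
\]
because $u_i=[\pi_i(\beta)]$ almost everywhere on $\{c\nabla t\ne0\}$. In the last two terms, summing over $k$ and integrating in $z_j$ amounts to integrating over all levels with weight $1/\sigma$. By \eqref{e:grad}, the last three terms together give at most
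\[
\int_\Omega v\Big(|\nabla c|+\frac C\sigma\,c(1-t)|\nabla u_0|+\frac C\sigma\,c\,t\,|\nabla u_1|\Big)\di x\le\frac C\sigma\int_\Omega v\,\cB^{1/2}\di x .
\]
By \eqref{e:f},
\[
M_\eps\,v\,\cB^{1/2}\le f_\eps(v)\,\cB^{1/2}\Big(1\vee\frac{1-v}{\sqrt\eps}\Big)\le f_\eps^2(v)\,\cB+\frac14+\frac{(1-v)^2}{4\eps},
\]
so this contribution is at most $C/(\sigma M_\eps)$.

It remains to estimate $\dL([\beta],w)$. If $v(x)>s$ and $\beta(x)$ lies in the neighborhood of Proposition~\ref{p:maps}(iii), then $w(x)=\Pi_z[\pi_0(\beta(x))]$. At all points, $\dG([\beta],w)\le\dist(\beta,\On)+2\sqrt d$. Therefore
\[
\dG([\beta],w)\le C\big(\sigma+\dist(\beta,\On)+\mathbf 1_{\{v\le s\}}\big).
\]
The expectation of $\dL([\beta],w)$ is thus at most
\[
C\int_\Omega\big(\sigma+\dist(\beta,\On)+(1-v)^2\big)\di x\le C\big(\sigma+\sqrt{\delta_\eps}+\eps\big).
\]
Since $E_L([\beta])\le E(w)+L\,\dL([\beta],w)$ for almost every choice of the parameters, \eqref{e:key} follows.
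\end{proof}

From now on we set $\sigma_\eps:=M_\eps^{-1/2}$.

\begin{theorem}\label{t:comp}
Let $\psi_\eps$ be densities such that $\Psi_{\sigma_\eps}\le C_0\psi_\eps$, with $C_0$ independent of $\eps$. Then \textup{(C)} holds for $\F_\eps^{\psi_\eps}$.
\end{theorem}

\begin{proof}
The bound on $\PF_\eps(v_\eps)$ gives $v_\eps\to1$. We apply \eqref{e:key} with $\sigma=\sigma_\eps$ and $L=L_\eps:=(\sigma_\eps+\sqrt{\delta_\eps}+\eps)^{-1}$. By \eqref{e:young}, $E_{L_\eps}([\beta_\eps])$ is bounded. Hence there are $w_\eps\in\cP$ with $E(w_\eps)$ bounded and $\dL([\beta_\eps],w_\eps)\to0$. We conclude by (P2) and (P1).
\end{proof}

\section{The surface energy density}\label{s:density}

In this section we identify $\ol E$, first in the setting of Theorem~\ref{t:main} and then in that of Theorem~\ref{t:char}. We begin by comparing $\Psi_\sigma$ with $\Psi$. Rounding can substantially increase the cost of a jump only if its size lies in a range determined by $\sigma$, and different scales can be given disjoint ranges.

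\begin{lemma}\label{l:avg}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{itemize}
\item[(i)] There is $C_0$ such that $\Psi_\sigma(a,b,\nu)\le C_0\,g(\dG(a,b))\le C_0\Psi(a,b,\nu)$ for all $\sigma\in(0,1)$, $a,b\in X$ and $\nu\in\SN$.
\item[(ii)] For every $\kappa\in(0,1)$ there are $\sigma_1,\dots,\sigma_J\in(0,\kappa)$ with $\frac1J\sum_{j=1}^J\Psi_{\sigma_j}\le(1+\kappa)\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $t:=\dG(a,b)$. By \eqref{e:round} and (H2),
\[
\Psi_\sigma(a,b,\nu)\le C\Big(1\wedge\frac t\sigma\Big)g(t+C\sigma).
\]
Since $g(t)/t$ is nonincreasing, $g(t+C\sigma)\le(1+C\sigma/t)\,g(t)$. This proves (i).

For (ii), fix $J\ge2C_0/\kappa$ and $t_0:=1$. Suppose that $t_{j-1}>0$ has been chosen. By uniform continuity and (H1), there is $\sigma_j<\kappa$ such that $\Psi_{\sigma_j}\le(1+\kappa/2)\Psi$ for $t\ge t_{j-1}$. We also have $\Psi_{\sigma_j}(a,b,\nu)\le Ct/\sigma_j$. Since $g(t)/t\to\infty$, there is $t_j\in(0,t_{j-1})$ such that $\Psi_{\sigma_j}\le\Psi$ for $t\le t_j$. Each $t$ belongs to at most one of the intervals $(t_j,t_{j-1})$. Using (i) for that index, we bound the average by $(1+\kappa/2+C_0/J)\Psi$.
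\end{proof}

\begin{proposition}\label{p:relax}
Assume \textup{(H1)} and \textup{(H2)}. Then $\ol E=E^{\Psi^*}$ on $\PC(\Omega;X)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Properties of $\Psi^*$.}
Clearly $\Psi^*\le\Psi$ and $\Psi^*(a,b,\nu)=\Psi^*(b,a,-\nu)$. The function $g\circ\dG$ is a distance. Slicing a competitor in the direction $\nu$ therefore gives
\begin{equation}\label{e:lowenv}
\Psi^*(a,b,\nu)\ge g(\dG(a,b)).
\end{equation}
Moreover, $\Psi^*$ is upper semicontinuous. Where $a=b$, this follows from $\Psi^*\le\Psi$. If $a\ne b$, a competitor for $(a,b,\nu)$ becomes one for a nearby triple $(a',b',\nu')$ after a small rotation and the replacement of the values $a,b$ by $a',b'$. Its energy changes continuously. In particular, the homogeneous extension of $\Psi^*$ is a density.

\emph{Step 2. Lower bound.}
We use the blow-up method of \cite{FM}. Let $w_n\in\cP$ converge to $u\in\PC(\Omega;X)$, with $E(w_n)\to\ol E(u)<\infty$. Along a subsequence, the energy measures of $w_n$ converge weakly$^*$ to a measure $\mu$ with $\mu(\Omega)\le\ol E(u)$. Up to a null set, $J_u$ is covered by countably many $C^1$ hypersurfaces. We differentiate $\mu$ with respect to the area on each of them. It then suffices to prove that
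\[
\mu_0:=\lim_{r\to0}r^{1-N}\mu(x_0+rQ)\ge\Psi^*(a,b,\nu)
\]
at every $x_0\in J_u$ where the limit exists and is finite. Here $(a,b,\nu):=(u^-,u^+,\nu_u)(x_0)$, and $Q$ is as in \eqref{e:env}.

Rescaling and taking a diagonal sequence, we find finite partitions $\widehat w_k$ of $Q$ that converge in $L^1$ to $u_{a,b,\nu}$, with energies tending to $\mu_0$. By Fubini's theorem, along a subsequence, their inner traces on $\partial(rQ)$ converge in $L^1$ to $u_{a,b,\nu}$ for almost every $r\in(0,1)$. For such an $r$, consider the competitor equal to $\widehat w_k$ in $rQ$ and to $u_{a,b,\nu}$ outside. Its energy on $\partial(rQ)$ tends to zero, because $\Psi$ is continuous and vanishes when the two orientations agree. Hence $\Psi^*(a,b,\nu)\le\mu_0+\frac12(1-r^{N-1})$, and we let $r\to1$.

\emph{Step 3. Upper bound.}
Let first $u$ be polyhedral. For each face of $J_u$, fix an almost optimal pair $(Q,w)$ in \eqref{e:env}. Up to a set of arbitrarily small area, we cover $J_u\cap\Omega$ by finitely many disjoint small cubes contained in $\Omega$. Each is centered on one face, meets no other face, and is homothetic to the corresponding $Q$. Inserting rescaled copies of $w$, and letting the size of the cubes tend to zero, we obtain $\ol E(u)\le E^{\Psi^*}(u)$. By (P4), Step 1 and the lower semicontinuity of $\ol E$, this inequality extends to $\cP$.

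Let now $u\in\PC(\Omega;X)$ with $E^{\Psi^*}(u)<\infty$. Since $|Du|(\Omega\setminus J_u)=0$, the coarea formula shows that, for almost every $z$, the function $\Pi_zu$ belongs to $\cP$ and jumps only on $J_u$. By Fubini's theorem, for almost every $z$ its traces are $\Pi_zu^\pm$ at $\hN$-a.e.\ point of $J_u$. We have $E_L(u)\le E^{\Psi^*}(\Pi_zu)+CL\sigma$, and averaging in $z$ gives
\[
E_L(u)\le\int_{J_u}(\Psi^*)_\sigma(u^-,u^+,\nu_u)\dhN+CL\sigma .
\]
By Lemma~\ref{l:avg}(i) and \eqref{e:lowenv}, $(\Psi^*)_\sigma\le\Psi_\sigma\le C_0\Psi^*$. By upper semicontinuity, $\limsup_{\sigma\to0}(\Psi^*)_\sigma\le\Psi^*$. The reverse Fatou lemma yields $E_L(u)\le E^{\Psi^*}(u)$ for every $L$.
\end{proof}

We turn to densities that are only Borel. The next lemma is a version of the classical necessary conditions of \cite{AB}.

\begin{lemma}\label{l:nec}
Assume that $E$ is lower semicontinuous on $\PC(\Omega;X)$. Then $\Psi(a,b,\cdot)$ is convex for all $a,b\in X$. Moreover, for $e\in\SN$ and $w\in\PC((0,1);X)$,
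\begin{equation}\label{e:chain}
\Psi(w(0^+),w(1^-),e)\le\sum_{t\in J_w}\Psi(w(t^-),w(t^+),e).
\end{equation}
\end{lemma}

\begin{proof}
Choose a hyperplane $H=\{x\cdot e=l\}$ that meets $\Omega$ and satisfies $\hN(H\cap\partial\Omega)=0$. Extend $w$ by its limits at $0$ and $1$. The functions $w(n(x\cdot e-l))$ converge to a function with a single jump, on $H$. The upper limit of their energies is at most $\hN(H\cap\Omega)$ times the right-hand side of \eqref{e:chain}. This proves \eqref{e:chain}.

Next, let $e=p_1+p_2$ with $p_1,p_2$ linearly independent. We approximate a jump from $a$ to $b$ across $H$ by jumps across fine staircases, whose faces have normals $p_i/|p_i|$ and area $|p_i|$ per unit area of $H$. Lower semicontinuity gives $\Psi(a,b,e)\le\Psi(a,b,p_1)+\Psi(a,b,p_2)$. For linearly dependent vectors, this inequality follows from homogeneity and nonnegativity.
\end{proof}

\begin{proposition}\label{p:sampling}
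Assume that $E$ is lower semicontinuous on $\PC(\Omega;X)$, and let $u\in\PC(\Omega;X)$. Then $\ol E(u)\ge E(u)$. Equality holds if $\hN(J_u)<\infty$ or if \textup{(H2$'$)} is satisfied.
\end{proposition}

\begin{proof}
The inequality is immediate. If $\hN(J_u)<\infty$, then $u$ is constant on the sets of a Caccioppoli partition, by \cite[Theorem~4.23]{AFP}. We keep the first $n$ sets and give all the others the value $[\Id]$. The energy increases at most by the sum of the perimeters of the latter sets, which tends to zero. Hence $\ol E(u)\le E(u)$.

Assume now (H2$'$) and $E(u)<\infty$.

\emph{Step 1. Estimates on translations.}
Let $\rho(a,b):=\max_{\nu\in\SN}\Psi(a,b,\nu)$. We extend $u$ by (P3), and set
\[
\mu(A):=\int_{J_u\cap A}\rho(u^-,u^+)\dhN .
\]
By (H2$'$) this measure is finite, and $\mu(\partial\Omega)=0$. Let $A$ be a Borel subset of a small neighborhood of $\ol\Omega$, let $e\in\SN$, and let $h>0$ be small. We apply \eqref{e:chain} to the slices of $u$ in the direction $e$; see \cite[Theorem~3.108]{AFP}. A jump point of a slice lies between $x$ and $x+he$ for a set of points $x$ of length $h$. The area formula then gives
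\begin{equation}\label{e:transl}
\int_A\Psi(u(x),u(x+he),e)\di x\le h\int_{J_u\cap(A)_{2h}}\Psi\big(u^-,u^+,(\nu_u\cdot e)e\big)\dhN .
\end{equation}
By (H2$'$), for small $\xi\in\R^N$ we deduce
\begin{equation}\label{e:translrho}
\int_A\rho(u(x),u(x+\xi))\di x\le C|\xi|\,\mu\big((A)_{2|\xi|}\big).
\end{equation}

\emph{Step 2. Sampling.}
Fix $\kappa>0$. Continuous functions are dense in $L^1(\mu)$. We can therefore find finitely many open cubes $Q_i$ of a fine grid, whose closures cover $\ol\Omega$, and unit vectors $\nu_i$, such that
\[
\mu(\partial Q_i)=0,\qquad\sum_i\int_{Q_i}|\nu_u-\nu_i|\di\mu\le\kappa .
\]
Complete $e^i_1:=\nu_i$ to an orthonormal basis $(e_k^i)_k$. Translate the lattice generated by the vectors $he_k^i$ by a uniform random vector of its fundamental cell, independently for each $i$. Let $\phi_i(x)$ be the point of the translated lattice nearest to $x$. It is uniformly distributed in a cube of side $h$ centered at $x$. We set $w:=u\circ\phi_i$ in $Q_i\cap\Omega$. Then $w\in\cP$, and the expectation of $\dL(u,w)$ tends to zero as $h\to0$.

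Inside $Q_i$, the face between the cells of the lattice points $x$ and $x+he^i_k$ costs at most $h^{N-1}\Psi(u(x),u(x+he_k^i),e_k^i)$. By \eqref{e:transl}, the expected energy of $w$ in $Q_i\cap\Omega$ is at most
\[
\int_{J_u\cap(Q_i\cap\Omega)_{Ch}}\sum_{k=1}^N\Psi\big(u^-,u^+,(\nu_u\cdot e_k^i)e_k^i\big)\dhN .
\]
By convexity and homogeneity, the sum does not exceed
\[
\Psi(u^-,u^+,\nu_u)+N\rho(u^-,u^+)|\nu_u-\nu_i| .
\]
As $h\to0$, the total contribution of the open cubes is thus at most $E(u)+N\kappa$.

It remains to consider $S:=\Omega\cap\bigcup_i\partial Q_i$. At a point $x$ of a face common to $Q_i$ and $Q_j$, the traces of $w$ are $u(\phi_i(x))$ and $u(\phi_j(x))$. By independence, the expected energy on $S$ is at most
\[
h^{-2N}\int_S\int_{|x'-x|\le Ch}\int_{|\xi|\le Ch}\rho(u(x'),u(x'+\xi))\di\xi\di x'\dhN(x).
\]
We integrate first in $x$, which produces a factor $Ch^{N-1}$, and then use \eqref{e:translrho}. The result is at most $C\mu((S)_{Ch})$, which tends to $C\mu(\ol S)=0$.

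We conclude that $E_L(u)\le E(u)+N\kappa$ for all $L$ and $\kappa$.
\end{proof}

\section{Proof of $\Gamma$-convergence}\label{s:gamma}

We treat Theorem~\ref{t:main} and the implication (a)$\Rightarrow$(b) of Theorem~\ref{t:char} together. In each case we specify densities $\psi_\eps$ and a set $\cD\subset\cP$, and we write $\F_\eps:=\F_\eps^{\psi_\eps}$.

For Theorem~\ref{t:main}, we take $\psi_\eps:=\Psi$ and $\cD:=\cP$.

For Theorem~\ref{t:char}, we observe that $\{(w,E(w)):w\in\cP\}$ is a subset of the separable metric space $L^1(\Omega;X)\times\R$. Let $\cD=\{w_1,w_2,\dots\}\subset\cP$ correspond to a countable dense subset of it. Let $Z_n$ be the finite set of values of $w_1,\dots,w_n$. Choose $n_\eps\to\infty$ so slowly that Remark~\ref{r:fix} applies to $Z_{n_\eps}$ and $\sigma_\eps$. With the rounding given there, set $\psi_\eps:=\Psi_{\sigma_\eps}$. By Lemma~\ref{l:nec} and \eqref{e:psisigma}, this density is continuous, and convex in the last variable.

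In both cases $\Psi$ is continuous in the normal, and the following hold:
\begin{itemize}
\item[(D1)] every $w\in\cP$ is the limit of a sequence in $\cD$ whose energies tend to $E(w)$;
\item[(D2)] if $Z$ is the range of some $w\in\cD$, then $\psi_\eps=\Psi$ on $Z\times Z\times\R^N$ for small $\eps$.
\end{itemize}
Property (C) follows from Theorem~\ref{t:comp}, together with Lemma~\ref{l:avg}(i) in the first case.

\subsection{Lower bound}

\begin{theorem}\label{t:lb}
If $\beta_\eps\to\beta$ in $\LG$, then $\ol E([\beta])\le\liminf_{\eps\to0}\F_\eps(\beta_\eps,v_\eps)$.
\end{theorem}

\begin{proof}
Passing to a subsequence, we may assume that the energies converge to a finite limit $F$. For fixed $L$ we have $E_L([\beta_\eps])\to E_L([\beta])$.

If $\psi_\eps=\Psi_{\sigma_\eps}$, we use \eqref{e:key} with $\sigma=\sigma_\eps$. By \eqref{e:young}, this gives $E_L([\beta])\le F$.

In the setting of Theorem~\ref{t:main}, fix $\kappa\in(0,1)$ and average \eqref{e:key} over the scales $\sigma_1,\dots,\sigma_J$ of Lemma~\ref{l:avg}(ii). By the linearity of $I$ and \eqref{e:young},
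\[
E_L([\beta_\eps])\le(1+\kappa)\F_\eps(\beta_\eps,v_\eps)+\frac{C}{M_\eps\min_j\sigma_j}+CL\big(\kappa+\sqrt{\delta_\eps}+\eps\big).
\]
The scales do not depend on $\eps$. Letting $\eps\to0$ and then $\kappa\to0$, we again obtain $E_L([\beta])\le F$.

In both cases we conclude by taking the supremum over $L$.
\end{proof}

\subsection{Upper bound}

\begin{theorem}\label{t:ub}
For every $\beta\in\PC(\Omega;\On)$ there are $(\beta_\eps,v_\eps)$ that satisfy \eqref{e:conv} and $\limsup_{\eps\to0}\F_\eps(\beta_\eps,v_\eps)\le\ol E([\beta])$.
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to polyhedral fields.}
The upper $\Gamma$-limit is lower semicontinuous and is attained by a suitable family. By the definition of $\ol E$, (D1), (D2) and (P4), it therefore suffices to prove the following. Let $u$ be polyhedral, with values in a finite set $Z$ on which $\psi_\eps=\Psi$ for small $\eps$, and let $\kappa>0$. Then there are $(\beta_\eps,v_\eps)$ with $[\beta_\eps]\to u$ and $v_\eps\to1$ in $L^1$, and
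\begin{equation}\label{e:ubpoly}
\limsup_{\eps\to0}\F_\eps(\beta_\eps,v_\eps)\le\sum_l\hN(F_l\cap\ol\Omega)\big(\Psi(a_l,b_l,\nu_l)+\kappa\big).
\end{equation}
Here $F_l$ are the interior $(N-1)$-dimensional faces of the triangulation, $\nu_l$ are their normals, and $a_l,b_l$ are the traces $u^-,u^+$ on $F_l$.

\emph{Step 2. The profiles.}
Let $\gamma$ be the curve of Proposition~\ref{p:maps}(iv) for $(a_l,b_l)$, with any $\zeta_0$. Set
\[
S:=\cS_\Psi(\gamma,1,\gamma'\otimes\nu_l),\qquad D:=\dist(\gamma,\On).
\]
These functions are bounded, and $\int_0^12SD\di t=\Psi(a_l,b_l,\nu_l)$. By the last assertion of (iv), for small $\eps$ the function $S$ does not change if $\Psi$ is replaced by $\psi_\eps$.

For $\kappa'>0$, we reparametrize $\gamma$ by the bilipschitz change of variable $\mathrm ds=\frac{S+\kappa'}{D+\kappa'}\di t$. In the new variable, the integral of $\cS_\Psi^2+\dist^2(\cdot,\On)$ along the curve equals
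\[
\int_0^1\Big(S^2\,\frac{D+\kappa'}{S+\kappa'}+D^2\,\frac{S+\kappa'}{D+\kappa'}\Big)\di t\le2\int_0^1(S+\kappa')(D+\kappa')\di t .
\]
We choose $\kappa'$ small and extend the curve by constants. This yields Lipschitz curves $\gamma^l\colon[-\Lambda,\Lambda]\to\Mno$, on a common interval, with $[\gamma^l(-\Lambda)]=a_l$ and $[\gamma^l(\Lambda)]=b_l$. They satisfy $\cB(\gamma^l,(\gamma^l)'\otimes\nu_l)=0$ and, for small $\eps$,
\begin{equation}\label{e:profile}
\int_{-\Lambda}^\Lambda\Big(\cS^2_{\psi_\eps}\big(\gamma^l,1,(\gamma^l)'\otimes\nu_l\big)+\dist^2(\gamma^l,\On)\Big)\di s\le\Psi(a_l,b_l,\nu_l)+\kappa .
\end{equation}
In the rest of the proof, constants may depend on these curves and on the triangulation, but not on $\eps$.

\emph{Step 3. Gluing.}
Let $\Gamma$ be the union of the $(N-2)$-dimensional faces, and $d_\Gamma:=\dist(\cdot,\Gamma)$. If $N=1$, then $\Gamma$ is empty and $d_\Gamma=\infty$. Steiner's formula, applied to each face, gives
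\begin{equation}\label{e:shell}
|\{|d_\Gamma-r|\le t\}|\le C(r+t)\,t\qquad\text{for }r,t\in[0,1].
\end{equation}
There is $c_*$, depending only on the triangulation, such that the slabs
\[
U_l:=\{y+t\nu_l:\ y\in F_l,\ d_\Gamma(y)>c_*\Lambda\delta_\eps,\ |t|<\Lambda\delta_\eps\}
\]
are pairwise disjoint, and each lies in the two simplexes adjacent to $F_l$. We define $\widehat\beta_\eps(y+t\nu_l):=\gamma^l(t/\delta_\eps)$ in $U_l$. In the rest of each simplex, $\widehat\beta_\eps$ is a fixed representative of the value of $u$.

Let $r_\eps:=(c_*+1)\Lambda\delta_\eps$ and $h_\eps:=\eps\wedge\delta_\eps$. The lateral boundaries of the slabs, and the parts of the faces that the slabs do not cover, lie in $\{d_\Gamma\le r_\eps\}$. Outside this set, the two traces at any jump of $\widehat\beta_\eps$ belong to the same class. We set
\[
\beta_\eps:=\Big(1\wedge\frac{(d_\Gamma-r_\eps)_+}{h_\eps}\Big)\widehat\beta_\eps,\qquad
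v_\eps:=1\wedge\Big(\frac{|d_\Gamma-r_\eps|}{\eps}-1\Big)_+ .
\]
Then $\beta_\eps\in\SBVG(\Omega;\Mno)$ and $v_\eps\in H^1(\Omega;[0,1])$. Both are uniformly bounded, and $[\beta_\eps]\to u$ and $v_\eps\to1$ in $L^1$.

\emph{Step 4. The energy.}
By \eqref{e:shell}, $\PF_\eps(v_\eps)\le C(r_\eps+\eps)\to0$.

In $\{d_\Gamma<r_\eps\}$ we have $\nabla\beta_\eps=0$. In the shell $\{r_\eps\le d_\Gamma\le r_\eps+h_\eps\}$ we have $v_\eps=0$ and $|\nabla\beta_\eps|\le C/h_\eps$. The terms of \eqref{e:F} containing $\cB$ and $\cS_{\psi_\eps}$ therefore vanish in both sets. By \eqref{e:shell}, the penalization and the term with $\eta_\eps$ contribute there at most
\[
C\,\frac{(r_\eps+h_\eps)^2}{\delta_\eps}+C\,\frac{\eta_\eps}{h_\eps^2}\,(r_\eps+h_\eps)h_\eps\le C\delta_\eps\Big(1+\frac{\eta_\eps}{h_\eps}\Big)\to0 .
\]

In the rest of $\Omega$ we have $\beta_\eps=\widehat\beta_\eps$, so $\cB(\beta_\eps,\nabla\beta_\eps)=0$ and only the slabs contribute. We use $v_\eps(2-v_\eps)\le1$, the substitution $s=t/\delta_\eps$ and \eqref{e:profile}. The contribution of $U_l$ is then at most
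\[
\hN\big(F_l\cap(\Omega)_{\Lambda\delta_\eps}\big)\Big(\Psi(a_l,b_l,\nu_l)+\kappa+C\,\frac{\eta_\eps}{\delta_\eps}\Big).
\]
Summing over $l$ and letting $\eps\to0$ gives \eqref{e:ubpoly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Compactness was obtained at the beginning of this section. Properties (LB) and (UB) follow from Theorems~\ref{t:lb} and~\ref{t:ub}, since $\ol E([\beta])=\F^{\Psi^*}(\beta)$ by Proposition~\ref{p:relax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Condition (b) implies (a), because $\Gamma$-limits are lower semicontinuous. Conversely, (a) and (P1) imply that $E$ is lower semicontinuous on $\PC(\Omega;X)$. Theorems~\ref{t:comp}, \ref{t:lb} and~\ref{t:ub}, combined with Proposition~\ref{p:sampling}, then give (b), as well as the assertion without (H2$'$).

Assume finally that $\Psi$ is even in the normal. Then so is $\psi_\eps$. Let $\rho_\eps(a,b):=\max_{\nu\in\SN}\psi_\eps(a,b,\nu)$, and for $n\in\SN$ define
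\[
q_\eps(a,b,n,p):=(1+\eps)\,\psi_\eps^2(a,b,n)\,(p\cdot n)^2+(1+\eps^{-1})\,\rho_\eps^2(a,b)\,|p-(p\cdot n)n|^2 .
\]
This is a quadratic form in $p$ with continuous coefficients. Convexity and evenness give
\[
\psi_\eps(a,b,p)\le\psi_\eps(a,b,n)\,|p\cdot n|+\rho_\eps(a,b)\,|p-(p\cdot n)n|,
\]
and hence $q_\eps\ge\psi_\eps^2(a,b,p)$. On the other hand, $q_\eps=(1+\eps)\psi_\eps^2(a,b,p)$ if $a=b$ or if $p$ is parallel to $n$.

Fix a continuous surjection $n\colon[0,1]\to\SN$; if $N=1$, take $n\equiv1$ instead. We replace $\cS_{\psi_\eps}^2$ by
\[
\frac{v^2(2-v)^2\chi^2(\beta)}{4\dist^2(\beta,\On)}\;q_\eps\big(\pi_0(\beta),\pi_1(\beta),n(\zeta(\beta)),D\tau(\beta)\xi\big).
\]
The energy does not decrease, so (C) and (LB) remain true. In Step 2 of the proof of Theorem~\ref{t:ub}, we choose $\zeta_0$ with $n(\zeta_0)=\pm\nu_l$. By the last assertion of Proposition~\ref{p:maps}(iv), the new integrand equals $(1+\eps)\cS_{\psi_\eps}^2$ along the profile. It still vanishes where $v=0$ or $\nabla\beta=0$. Hence \eqref{e:ubpoly}, and with it (UB), continues to hold.
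\end{proof}

\begin{remark}
Evenness cannot be dropped from the assertion on quadratic forms. Let $\Omega$ be a ball. A functional whose integrand is quadratic in the gradients and independent of $x$ is invariant under the reflection about the center, and so is its $\Gamma$-limit. Testing with a flat interface through the center gives $\Psi(a,b,\nu)=\Psi(a,b,-\nu)$.
\end{remark}

\end{document}
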